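\documentclass[12pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remintro}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stage}[1]{\par\medskip\noindent\underline{\textit{#1.}}\ }
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title{Tensor factorizations of local algebras\\ and of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

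\begin{abstract}
We prove a Krull--Schmidt theorem for tensor products of local augmented algebras, finite-dimensional or complete, over an arbitrary field. In particular, connected finite schemes with a rational point have a unique factorization into indecomposable ones. We then show that the modular group algebra of a directly indecomposable finite $p$-group is tensor indecomposable. This answers a question of Carlson and Kov\'acs, and reduces the modular isomorphism problem to indecomposable groups.
\end{abstract}

\section*{Introduction}

Once a space has been written as a product of indecomposable factors, one would like to know whether these factors are determined up to isomorphism. For complete varieties they are not: Tetsuji Shioda showed in \cite{SHI} that even cancellation fails for elliptic curves. Takao Fujita obtained cancellation theorems in \cite{FUJ} under hypotheses on the Picard varieties. In this article we consider the local problem. The spaces are finite schemes or formal germs, and the question is about tensor factorizations of their algebras of functions. It makes equally good sense for non-commutative algebras.

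In characteristic zero, the local problem is well understood. Camilla Horst proved cancellation and unique factorization for commutative Artinian local algebras in \cite{HOR}. Michael N\"usken treated non-commutative finite-dimensional local algebras in \cite{NUS}, and Herwig Hauser and Gerd M\"uller studied germs of complex analytic spaces in \cite{HM}. Over a finite field, the counting method of L\'aszl\'o Lov\'asz \cite{LOV} gives cancellation for finite-dimensional augmented algebras, but not unique factorization. As far as we know, unique factorization has remained open in positive characteristic.

The additional difficulty in characteristic $p$ is that an infinitesimal group can move the closed point of a finite scheme. As a result, two factorizations need not be compatible, even on the tangent space. For instance, every basis of $kx \oplus ky$ gives a factorization of $k[x,y]/(x^p,y^p)$. Our first result states that the factors are unique all the same.

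Let $k$ be a field. By a \emph{local algebra} we mean a quotient of an algebra of non-commutative power series $k\langle\!\langle x_1,\dots,x_n \rangle\!\rangle$ by a proper closed two-sided ideal. This covers the finite-dimensional local $k$-algebras with residue field $k$, and the commutative complete Noetherian local $k$-algebras with residue field $k$. Tensor products are completed. A local algebra is \emph{indecomposable} if it is different from $k$ and is not a tensor product of two local algebras different from $k$.

\begin{theointro}\label{theo_KS}
Over any field, every local algebra is a tensor product of finitely many indecomposable local algebras, and these are unique up to order and isomorphism.
\end{theointro}

The main step is to show that an indecomposable retract of a tensor product is a retract of one of the factors (Proposition \ref{prop_retract}). When the tangent spaces are in general position, we construct a coaction which plays the role of a group of translations. This coaction splits off a factor, in the same way as a $G$-space with an equivariant map to $G$ is the product of $G$ and a fiber.

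\bigskip
The best known local algebras in characteristic $p$ are the group algebras of finite $p$-groups. A decomposition $G = G_1 \times G_2$ gives a factorization $kG = kG_1 \otimes kG_2$. In \cite{CK}, Jon Carlson and L\'aszl\'o Kov\'acs proved that for abelian $G$ there are no other factorizations, up to isomorphism. They asked whether $kG$ is tensor indecomposable for every directly indecomposable $p$-group $G$. Diego Garc\'ia-Lucas, \'Angel del R\'io and Taro Sakurai obtained a partial answer in \cite{GRS}: over $\F_p$, a factorization with a commutative factor comes from the group. We answer the question in general.

\begin{theointro}\label{theo_CK}
Let $k$ be a field of characteristic $p$ and let $G$ be a finite $p$-group. If $kG \simeq A_1 \otimes \dots \otimes A_n$ as $k$-algebras, then there is a decomposition $G = G_1 \times \dots \times G_n$ such that $A_i \simeq kG_i$ for all $i$. In particular, $kG$ is indecomposable if and only if $G$ is directly indecomposable.
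\end{theointro}

The modular isomorphism problem asks which finite $p$-groups are determined by their group algebra in characteristic $p$. Not all of them are, by the examples of Garc\'ia-Lucas, Leo Margolis and del R\'io \cite{GMR}. Over $\F_p$, it was known that one may discard elementary abelian direct factors \cite{MSS}, and more generally abelian direct factors \cite{GL}. Our two theorems give the reduction for arbitrary factors.

\begin{corintro}\label{cor_MIP}
Let $k$ be a field of characteristic $p$. Let $G = G_1 \times \dots \times G_m$ and $H = H_1 \times \dots \times H_n$, where the $G_i$ and $H_j$ are directly indecomposable finite $p$-groups. Then $kG \simeq kH$ if and only if $m=n$ and, after reordering, $kG_i \simeq kH_i$ for all $i$.
\end{corintro}

\begin{remintro}
By the Krull--Schmidt theorem for finite groups, it follows that a finite $p$-group is determined by its group algebra over $k$ if and only if each of its indecomposable direct factors is.
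\end{remintro}

Section \ref{sect_prelim} contains a version of Fitting's lemma and a splitting criterion (Proposition \ref{prop_split}). We prove Theorem \ref{theo_KS} in Section \ref{sect_unique}. Group algebras are the subject of Section \ref{sect_group}, where we first obtain a central product by counting conjugacy classes, and then a direct product. Some standard facts on $p$-groups are proved in the appendix. The proofs do not rely on the results quoted above.

\paragraph{Notations and conventions} Algebras are associative and unital, and morphisms are morphisms of $k$-algebras. The center of an algebra or a group is denoted by $Z(-)$. A directly indecomposable group is non-trivial by convention.

For a local algebra $A$, we write $\m_A$ for the maximal ideal, $\eps : A \to k$ for the augmentation, and $V(A) = \m_A/\m_A^2$. The quotients $A/\m_A^n$ are finite-dimensional and $A$ is their inverse limit. A morphism $f : A \to B$ of local algebras maps $\m_A$ into $\m_B$. So it is continuous and induces a linear map $V(f) : V(A) \to V(B)$.

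For local algebras $B$ and $C$, we set $B \otimes C = \varprojlim\, (B/\m_B^n) \otimes_k (C/\m_C^n)$. This is the usual tensor product when $B$ and $C$ are finite-dimensional. A morphism from $B \otimes C$ to a local algebra amounts to a pair of morphisms from $B$ and $C$ whose images commute elementwise. We regard $B$ and $C$ as subalgebras of $B \otimes C$, with the retractions $\pi_B = \id \otimes \eps$ and $\pi_C = \eps \otimes \id$. We have $V(B \otimes C) = V(B) \oplus V(C)$, and $V(\pi_B)$, $V(\pi_C)$ are the two projections. The \emph{components} of a morphism $f : A \to B \otimes C$ are $\pi_B f$ and $\pi_C f$.

\section{Preliminaries on local algebras}\label{sect_prelim}

The next lemma will be used throughout, often without reference.

\begin{lemma}\label{lemma_surj}
Let $A$ and $B$ be local algebras.
\begin{enumerate}
\item A morphism $f : A \to B$ is surjective if and only if $V(f)$ is surjective.
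\item A surjective endomorphism of $A$ is an automorphism.
\item If $f : A \to B$ and $g : B \to A$ are surjective morphisms, then both are isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V(f)$ is surjective then so is $\m_A^n/\m_A^{n+1} \to \m_B^n/\m_B^{n+1}$ for every $n$, hence $f$ is surjective by completeness. The converse is clear. A surjective endomorphism is bijective on each finite-dimensional quotient $A/\m_A^n$, hence on $A$. For the last assertion, apply this to $gf$ and $fg$.
\end{proof}

We also need Fitting's lemma in the following form.

\begin{lemma}\label{lemma_Fitting}
Let $f$ be an endomorphism of a local algebra $A$. There is an idempotent endomorphism $f^\infty$ of $A$, commuting with $f$, whose image $P$ has the following properties:
\begin{enumerate}
\item $P$ is a local algebra and $f$ restricts to an automorphism of $P$. In particular $P \subseteq f(A)$.
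\item For $N$ large, $V(f^\infty)$ is the projection onto the image of $V(f)^N$ along its kernel. The inclusion $P \subseteq A$ identifies $V(P)$ with this image.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A$ is finite-dimensional then $A = f^N(A) \oplus \ker f^N$ for $N$ large, and $f$ is bijective on the first summand. This summand is a subalgebra and the other one is a two-sided ideal. So the projection $f^\infty$ onto $f^N(A)$ is a morphism of algebras.

The Fitting decomposition of finite-dimensional vector spaces is compatible with equivariant linear maps. Hence, in general, the projections obtained for the algebras $A/\m_A^n$ are compatible, and we take their limit. For the same reason, $V(f^\infty)$ is the stated projection. Finally, $P \simeq A/\ker f^\infty$ is a local algebra. It is a retract of $A$, so $V(P)$ is the image of $V(f^\infty)$.
\end{proof}

We now give a criterion for a central subalgebra to be a tensor factor. The morphism $\delta$ should be thought of as a coaction, but no coassociativity is required.

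\begin{proposition}\label{prop_split}
Let $B$ and $R$ be local algebras. Let $\iota : R \to B$ be a morphism with central image, and let $\delta : B \to B \otimes R$ be a morphism with components $\delta_1 : B \to B$ and $\delta_2 : B \to R$. If $\delta_1$ and $\delta_2 \iota$ are automorphisms, then $B \simeq B_0 \otimes R$, where $B_0 = B/\iota(\m_R)B$.
\end{proposition}

\begin{proof}
The morphism $\iota$ is injective, so $R$ is commutative, hence Noetherian. The ideal $J = \iota(\m_R)B$ is generated by finitely many central elements. So it is closed, and $B_0$ is a local algebra. Let $q : B \to B_0$ be the quotient morphism. Then $V(q)$ is the cokernel of $V(\iota)$.

We replace $\delta$ with $(\delta_1^{-1} \otimes \id)\delta$. This does not change $\delta_2$, and now $\delta_1 = \id$. Set
\[ \Phi = (q \otimes \id)\delta : B \longrightarrow B_0 \otimes R. \]
The map $V(\Phi) = (V(q),V(\delta_2))$ is bijective, because $V(\delta_2)$ maps the kernel of $V(q)$ isomorphically onto $V(R)$. Hence $\Phi$ is surjective, and consequently $\Phi\iota$ has central image.

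We can therefore define an endomorphism $\Psi$ of $B_0 \otimes R$ which is the identity on $B_0$ and is $\Phi\iota$ on $R$. We have $V(\Psi) = \id \oplus V(\delta_2\iota)$, so $\Psi$ is an automorphism. The morphism $\Phi' = \Psi^{-1}\Phi$ is surjective and satisfies $\Phi'(\iota(a)) = 1 \otimes a$ for all $a \in R$. Modulo $\m_R$, it induces a surjective endomorphism $\Phi_0$ of $B_0$, which is thus bijective.

It remains to see that $\Phi'$ is injective. For $n \geq 0$, consider the maps
\[ B_0 \otimes_k (\m_R^n/\m_R^{n+1}) \longrightarrow J^n/J^{n+1} \longrightarrow B_0 \otimes_k (\m_R^n/\m_R^{n+1}) \]
given by multiplication and by $\Phi'$. The first one is surjective, and the composite is the bijection $\Phi_0 \otimes \id$. So the second one is injective. It follows that $\ker \Phi' \subseteq \bigcap_n J^n = 0$.
\end{proof}

\section{Uniqueness of factorizations}\label{sect_unique}

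\begin{proposition}\label{prop_retract}
Let $B$, $D$ and $E$ be local algebras, with $B$ indecomposable. Let $f : B \to D \otimes E$ and $g : D \otimes E \to B$ be morphisms such that $gf = \id$. Set $\theta = g\pi_D f$ and $\theta' = g\pi_E f$. Then $V(\theta)$ is nilpotent or invertible. Moreover, $\theta$ or $\theta'$ is an automorphism of $B$.
\end{proposition}

\begin{proof}
Write $V = V(B)$ and $t = V(\theta)$. We use the following three facts.
\begin{enumerate}
\item[(a)] We have $V(\theta') = 1-t$, since $V(\pi_D) + V(\pi_E) = \id$.
\item[(b)] The subalgebras $\theta(B) \subseteq g(D)$ and $\theta'(B) \subseteq g(E)$ commute elementwise.
\item[(c)] The morphism $u = (g|_D \otimes g|_E) f : B \to B \otimes B$ has components $\theta$ and $\theta'$.
\end{enumerate}
By (a) and Lemma \ref{lemma_surj}, the second assertion follows from the first one.

There is a unique $t$-stable decomposition $V = V_0 \oplus V_1 \oplus V_2$ such that $t$ is nilpotent on $V_0$, $1-t$ is nilpotent on $V_1$, and $t(1-t)$ is invertible on $V_2$. Lemma \ref{lemma_Fitting} gives retractions
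\[ r = \theta^\infty : B \to P, \qquad r' = (\theta')^\infty : B \to P', \qquad \rho = (\theta\theta')^\infty : B \to R \]
onto subalgebras of $B$, with
\[ V(P) = V_1 \oplus V_2, \qquad V(P') = V_0 \oplus V_2, \qquad V(R) = V_2. \]
The maps $V(r)$, $V(r')$ and $V(\rho)$ are the projections along the remaining summands.

By (b), the subalgebras $P$ and $P'$ commute. So multiplication defines a morphism $\mu : P \otimes P' \to B$, which is surjective because $V(\mu)$ is. In the other direction, we have
\[ \nu = (r \otimes r')u : B \longrightarrow P \otimes P', \]
with components $r\theta$ and $r'\theta'$. The map $V(\mu\nu)$ is equal to $1-t$ on $V_0$, to $t$ on $V_1$, and to $t + (1-t) = 1$ on $V_2$. Hence $\mu\nu$ is an automorphism of $B$.

\stage{Case 1} Assume that $V_2 = 0$. Then $V(\mu)$ is bijective, hence so is $V(\nu)$. Thus $\mu$ and $\nu$ are both surjective, and $B \simeq P \otimes P'$. As $B$ is indecomposable, we have $V_1 = 0$ or $V_0 = 0$. So $t$ is nilpotent or invertible.

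\stage{Case 2} Assume that $V_2 \neq 0$. We show that $R$ is a tensor factor of $B$, by constructing the data of Proposition \ref{prop_split}.

Let $\iota : R \to B$ be the restriction of $r\theta'$. Applying the morphism $r$ to (b), we see that $\iota(R)$ commutes with $r\theta(B) = P$. On the other hand $\iota(R)$ is contained in $P$, so it commutes with $P'$. Since $\mu$ is surjective, $\iota(R)$ is central in $B$. The map $V(\iota)$ is the restriction of $1-t$ to $V_2$.

The restriction of $(r \otimes \rho)u$ to $P$ has components $\theta|_P$ and $\rho\theta'|_P$, and $\theta|_P$ is an automorphism of $P$. Composing with $(\theta|_P)^{-1} \otimes \id$, we get a morphism
\[ \kappa : P \longrightarrow P \otimes R \]
with components $\id$ and $\rho\theta'|_P$. Let $\delta$ be the composite
\[ B \xrightarrow{\ \nu\ } P \otimes P' \xrightarrow{\ \kappa \otimes \id\ } P \otimes R \otimes P' \simeq P \otimes P' \otimes R \xrightarrow{\ \mu \otimes \id\ } B \otimes R. \]
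Its components are $\delta_1 = \mu\nu$, which is an automorphism, and $\delta_2 = \rho\theta' r\theta$. The map $V(\delta_2\iota)$ is the restriction of $t(1-t)^2$ to $V_2$, so $\delta_2\iota$ is an automorphism of $R$.

By Proposition \ref{prop_split}, we have $B \simeq B_0 \otimes R$. Since $R \neq k$ and $B$ is indecomposable, we get $B \simeq R$. Hence $V = V_2$ and $t$ is invertible.
\end{proof}

\begin{example}
Case 2 does occur for finite-dimensional algebras. Assume that $k$ has characteristic $p$ and let $\lambda \in k \setminus \{0,1\}$. We have $k[x,y]/(x^p,y^p) = D \otimes E$, where $D$ is generated by $\lambda x + y$ and $E$ by $(1-\lambda)x - y$. Take $B = k[x]/(x^p)$, with $f(x) = x$, $g(x) = x$ and $g(y) = 0$. Then $\theta(x) = \lambda x$.
\end{example}

Theorem \ref{theo_KS} now follows by the exchange argument familiar from the Krull--Schmidt theorem for groups and modules. The existence of a factorization is clear by induction on $\dim V(A)$, so only uniqueness is at stake.

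\begin{theorem}
Let $B_1,\dots,B_m$ and $D_1,\dots,D_n$ be indecomposable local algebras such that $B_1 \otimes \dots \otimes B_m \simeq D_1 \otimes \dots \otimes D_n$. Then $m=n$ and, after reordering, $B_i \simeq D_i$ for all $i$.
\end{theorem}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. We identify both products with an algebra $A$, and we set $B = B_1$ and $C = B_2 \otimes \dots \otimes B_m$.

Observe that the second assertion of Proposition \ref{prop_retract} still holds if $gf$ is only assumed to be an automorphism: replace $f$ with $f(gf)^{-1}$. We apply it to the inclusion $B \to A$ and to $\pi_B$, separating the factors $D_j$ one at a time. This yields an index $j$ such that $\pi_B\pi_{D_j}|_B$ is an automorphism. Set $D = D_j$ and let $E$ be the tensor product of the other $D_i$. Thus $A = B \otimes C = D \otimes E$.

Let $a = \pi_D|_B : B \to D$ and $b = \pi_B|_D : D \to B$. Since $V(ba)$ is invertible and $V(B) \neq 0$, the map $V(ab)$ is not nilpotent. We apply the first assertion of Proposition \ref{prop_retract} to the indecomposable retract $D$ of $B \otimes C$. It shows that $V(ab)$ is invertible. So both $ab$ and $ba$ are automorphisms, and $a$ and $b$ are isomorphisms.

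The injectivity of $V(a)$ and $V(b)$ means that $V(B) \cap V(E) = 0$ and $V(D) \cap V(C) = 0$ in $V(A)$. Hence $\pi_C|_E : E \to C$ and $\pi_E|_C : C \to E$ induce injective maps between $V(E)$ and $V(C)$. These spaces are finite-dimensional, so both maps are bijective. By Lemma \ref{lemma_surj} we have $C \simeq E$, and the induction hypothesis applies.
\end{proof}

\begin{remark}
\begin{enumerate}
\item It follows that for local algebras, $A \otimes C \simeq B \otimes C$ implies $A \simeq B$. So does $A^{\otimes n} \simeq B^{\otimes n}$ for some $n \geq 1$.
\item The assumption on the residue field is needed. If $k'/k$ is purely inseparable of degree $p$, then $k' \otimes k' \simeq k' \otimes k[x]/(x^p)$.
\item The theorem fails for disconnected finite schemes, by the classical identity $(1+X+X^2)(1+X^3) = (1+X)(1+X^2+X^4)$. Namely, for $N = k[x]/(x^2)$ we have
\[ (k \times N \times N^{\otimes 2}) \otimes (k \times N^{\otimes 3}) \simeq (k \times N) \otimes (k \times N^{\otimes 2} \times N^{\otimes 4}). \]
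\end{enumerate}
\end{remark}

\section{Group algebras of finite $p$-groups}\label{sect_group}

In this section, $k$ has characteristic $p$ and $G$ is a finite $p$-group with center $Z$. The augmentation ideal of $kG$ is nilpotent, so $kG$ and all its subalgebras are local algebras.

Assume that we are given a factorization $kG = B \otimes C$. By restriction of $\pi_B$ and $\pi_C$, we get group morphisms
\[ \beta : G \to 1 + \m_B, \qquad \gamma : G \to 1 + \m_C, \]
whose images span $B$ and $C$. We let $G$ act by conjugation on $kG$, on $B$ through $\beta$, and on $C$ through $\gamma$. The given identification of $kG$ with $B \otimes C$ need not be equivariant for the diagonal action, so we begin by correcting it.

\begin{lemma}\label{lemma_alpha}
The morphism $\alpha : kG \to B \otimes C$ defined by $\alpha(g) = \beta(g) \otimes \gamma(g)$ for $g \in G$ is a $G$-equivariant isomorphism. Moreover, $B$ and $C$ have $G$-stable bases $S$ and $T$, and the $G$-set $S \times T$ is isomorphic to $G$ with the conjugation action.
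\end{lemma}

\begin{proof}
Equivariance is clear. The components of $\alpha$ are $\pi_B$ and $\pi_C$. So, viewed as an endomorphism of $kG$, the morphism $\alpha$ induces the identity on $V(kG)$. Hence it is bijective.

The decomposition $C = k \oplus \m_C$ is $G$-stable. Therefore $B$ is a direct summand of the $G$-module $B \otimes C \simeq kG$, which is a permutation module with basis $G$. The same holds for $C$. The remaining assertions follow from Lemma \ref{lemma_perm}.
\end{proof}

We consider the normal subgroups
\[ H = \{ g \in G \mid \gamma(g) \in Z(C) \}, \qquad L = \{ g \in G \mid \beta(g) \in Z(B) \}. \]

\begin{proposition}\label{prop_central}
We have $G = HL$, $[H,L] = 1$ and $H \cap L = Z$. Moreover, the product of a $G$-orbit in $S$ and a $G$-orbit in $T$ is a single $G$-orbit.
\end{proposition}

\begin{proof}
Both $\beta$ and $\gamma$ are trivial on $[H,L]$, so $[H,L] = 1$ since $\alpha$ is injective. If $g \in H \cap L$ then $\alpha(g)$ is central, so $g \in Z$. The converse holds because $\beta(G)$ spans $B$ and $\gamma(G)$ spans $C$.

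For the same reason, $B^G = Z(B)$ and $C^G = Z(C)$. As $\alpha(G)$ spans $B \otimes C$, we also have
\[ (B \otimes C)^G = Z(B \otimes C) = Z(B) \otimes Z(C) = B^G \otimes C^G. \]
The dimension of the space of invariants of a permutation module is the number of orbits. So the number of orbits in $S \times T$ is the product of the numbers of orbits in $S$ and in $T$. This proves the last assertion. It follows that for every $s \in S$, the stabilizer $G_s$ has the same orbits in $T$ as $G$. Hence
\begin{equation}\label{eq_stab}
C^{G_s} = C^G = Z(C).
\end{equation}

Fix an isomorphism of $G$-sets $G \simeq S \times T$. Let $g \in G$ correspond to a pair $(s,s')$ with $s' \in T^G$. The centralizer of $g$ is then $G_s$. So $\gamma(g)$ is fixed by $G_s$, and \eqref{eq_stab} shows that $g \in H$. Thus $|H| \geq |S|\,|T^G|$, and symmetrically $|L| \geq |S^G|\,|T|$. Counting fixed points gives $|Z| = |S^G|\,|T^G|$. Therefore
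\[ |HL| = \frac{|H|\,|L|}{|Z|} \geq |S|\,|T| = |G|. \qedhere \]
\end{proof}

In order to pass from this central product to a direct product, we have to distribute the center between the two factors. We use the Brauer construction (see \cite{BRO}). For a $G$-module $M$, set
\[ I(M) = \sum_{Q \lneq G} \Tr_Q^G(M^Q), \qquad \overline{M} = M^G/I(M), \]
where $\Tr_Q^G(m) = \sum_{g \in G/Q} g \cdot m$. If $M$ is an algebra on which $G$ acts by automorphisms, then $I(M)$ is an ideal of $M^G$. If moreover $M$ is a finite-dimensional local algebra, then $\eps$ vanishes on $I(M)$, so that $\overline{M}$ is a local algebra. We write $\overline{m}$ for the class of $m \in M^G$.

\begin{lemma}\label{lemma_center}
There is an isomorphism of algebras $kZ \to \overline{B} \otimes \overline{C}$ which maps $z \in Z$ to $\overline{\beta(z)} \otimes \overline{\gamma(z)}$.
\end{lemma}

\begin{proof}
For a permutation module $M$, the subspace $I(M)$ is spanned by the sums of the orbits having more than one element (Lemma \ref{lemma_perm}). Hence the natural morphism $kZ \to \overline{kG}$ is bijective. Since the orbits in $S \times T$ are products of orbits, we also get $I(B \otimes C) = I(B) \otimes C^G + B^G \otimes I(C)$. So $\overline{B \otimes C} = \overline{B} \otimes \overline{C}$, and $\alpha$ induces the required isomorphism.
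\end{proof}

\begin{theorem}\label{theo_indec}
If $G$ is directly indecomposable, then $kG$ is indecomposable.
\end{theorem}

\begin{proof}
Assume that $kG = B \otimes C$ with $B \neq k$ and $C \neq k$. We show that $G$ has a non-trivial direct decomposition.

\stage{Case 1} Assume that neither $B$ nor $C$ is commutative. The algebra $B$ is spanned by $\beta(H)\beta(L)$ and $\beta(L)$ is central, so $H$ is not abelian. Similarly, $L$ is not abelian.

We regard $\overline{B}$ and $\overline{C}$ as subalgebras of $kZ$ by means of Lemma \ref{lemma_center}. By Lemma \ref{lemma_units}, there is a group morphism $\sigma : 1 + \m_{kZ} \to Z$ which is the identity on $Z$. We define group morphisms
\[ \chi : H \to Z, \quad \chi(h) = \sigma\bigl(\overline{\gamma(h)}\bigr), \qquad\qquad \psi : L \to Z, \quad \psi(l) = \sigma\bigl(\overline{\beta(l)}\bigr). \]
They are invariant under conjugation by $G$, and $\chi(z)\psi(z) = \sigma(z) = z$ for all $z \in Z$. The map
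\[ H \times L \longrightarrow G, \qquad (h,l) \longmapsto h\,\chi(h)^{-1}\,\psi(l) \]
is a group morphism, and it is trivial on the pairs $(z,z^{-1})$ with $z \in Z$. By Proposition \ref{prop_central}, these pairs form the kernel of the surjective morphism $H \times L \to G$ given by multiplication. So we obtain an endomorphism $\varphi$ of $G$ such that $\varphi(hl) = h\,\chi(h)^{-1}\psi(l)$.

This endomorphism commutes with the inner automorphisms of $G$, so the subgroups $\varphi^N(G)$ are normal. For $N$ large, the images and the kernels of the $\varphi^N$ are stationary, whence the Fitting decomposition
\[ G = \varphi^N(G) \times \ker \varphi^N. \]
Now $\varphi$ is the identity on $[H,H]$ and is trivial on $[L,L]$. Hence both factors are non-trivial.

\stage{Case 2} Assume that one of the factors, say $C$, is commutative. (For $k = \F_p$, this is the situation of \cite{GRS}.) After moving some factors of $C$ into $B$, we may assume that $C$ is indecomposable. The action of $G$ on $C$ is trivial, so $\overline{C} = C$, and Lemma \ref{lemma_center} gives $kZ \simeq \overline{B} \otimes C$. The second component of this isomorphism is the restriction of $\pi_C$ to $kZ$.

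The algebra $kZ$ is a tensor product of algebras $k[x]/(x^q)$, where $q>1$ is a power of $p$. These are indecomposable, since their space $V$ has dimension $1$. By Theorem \ref{theo_KS}, we can thus write $C = k[x]/(x^q)$ for such a $q$. Let $y = \sum_{z \in Z} a_z z$ be the element of $kZ$ corresponding to $1 \otimes x$. Then $\pi_C(y) = x$ and
\[ 0 = y^q = \sum_{z \in Z} a_z^q z^q. \]
So the coefficients $a_z$ add up to zero on each coset of $Z[q] = \{z \in Z \mid z^q = 1\}$. In other words, $y$ lies in the ideal of $kZ$ generated by the elements $z-1$ with $z \in Z[q]$. As $x \notin \m_C^2$, there exists $z \in Z[q]$ such that $\gamma(z) - 1 \notin \m_C^2$.

Then $(\gamma(z)-1)^{q/p} \neq 0$, so $\gamma(z)$ and $z$ both have order $q$. By Lemma \ref{lemma_units}, the group $1 + \m_C$ retracts onto $\langle \gamma(z) \rangle$. Composing with $\gamma$, we get a retraction of $G$ onto the central subgroup $\langle z \rangle$, which is therefore a direct factor. It is non-trivial and proper, because $1 < q = \dim C < |G|$.
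\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_CK} and Corollary \ref{cor_MIP}]
Write $G = N_1 \times \dots \times N_d$, where the $N_j$ are directly indecomposable. By Theorem \ref{theo_indec}, $kG = kN_1 \otimes \dots \otimes kN_d$ is a factorization into indecomposable local algebras. Corollary \ref{cor_MIP} follows at once from Theorem \ref{theo_KS}.

Assume now that $kG \simeq A_1 \otimes \dots \otimes A_n$. Each $A_i$ embeds in $kG$, so it is a local algebra, and we factor it into indecomposable ones. By Theorem \ref{theo_KS}, the set $\{1,\dots,d\}$ is a disjoint union of subsets $J_1,\dots,J_n$ such that $A_i \simeq \bigotimes_{j \in J_i} kN_j$. We take $G_i = \prod_{j \in J_i} N_j$.
\end{proof}

\appendix

\section{Appendix}

The two lemmas below are well known. The field $k$ has characteristic $p$.

\begin{lemma}\label{lemma_perm}
Let $G$ be a finite $p$-group and let $X$ and $Y$ be finite $G$-sets.
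\begin{enumerate}
\item Every direct summand of the permutation module $kX$ has a $G$-stable basis.
\item If $kX \simeq kY$ as $G$-modules, then $X \simeq Y$ as $G$-sets.
\item The subspace $I(kX)$ is spanned by the sums of the orbits having more than one element.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-zero $kG$-module has a non-zero invariant vector. The invariants of $k[G/Q]$ form a line, so this module is indecomposable. The first assertion then follows from the Krull--Schmidt theorem for modules.

The same theorem reduces the second assertion to the case where $X = G/Q$ and $Y = G/Q'$. An isomorphism maps the base point of $X$ to a $Q$-invariant generator of $kY$. The coefficients of a generator have non-zero sum. Since the non-trivial $Q$-orbits have cardinality divisible by $p$, the group $Q$ fixes a point of $Y$. As $|X| = |Y|$, the subgroups $Q$ and $Q'$ are conjugate.

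Finally, for $x \in X$, the map $\Tr_Q^G$ sends the sum of the $Q$-orbit of $x$ to $[G_x : Q_x]$ times the sum of its $G$-orbit. This is zero if $x$ is fixed by $G$ and $Q \neq G$. If $x$ is not fixed, then the sum of its orbit is $\Tr_{G_x}^G(x)$.
\end{proof}

\begin{lemma}\label{lemma_units}
\begin{enumerate}
\item Let $C = k[x]/(x^q)$, where $q$ is a power of $p$. The group $1 + \m_C$ retracts onto each of its cyclic subgroups of order $q$.
\item Let $Z$ be a finite abelian $p$-group. The group $1 + \m_{kZ}$ retracts onto $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The abelian group $1 + \m_C$ is killed by $q$, and $\Z/q\Z$ is injective as a module over itself. This gives the first assertion. For the second one, write $Z$ as a product of cyclic groups $Z_i$. The projection $Z \to Z_i$ induces a group morphism $1 + \m_{kZ} \to 1 + \m_{kZ_i}$, which we compose with a retraction onto $Z_i$ given by the first assertion. The product of these morphisms is the identity on $Z$.
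\end{proof}

\end{document}
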